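\documentclass[12pt]{article}
\usepackage{fullpage,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\def\F{{\mathbb{F}}}
\def\E{{\mathbb{E}}}
\def\rank{{\mathrm{rank}}}
\def\RCU{{\mathrm{RCU}}}
\def\one{{\mathbf{1}}}
\def\X{{\mathcal{X}}}
\def\M{{\mathcal{M}}}
\def\T{{\mathcal{T}}}

\begin{document}

\title{Explicit binary linear codes that are MDS on average\\
and meet the random coding bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct, in deterministic polynomial time, binary linear codes of
any constant rate that meet the classical bounds for random linear codes
under random noise, up to an additive $2^{-\Omega(n)}$ in the failure
probability. A single $[n,k]$ code has all of the following properties.

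A random set of $k+j$ columns of its generator matrix has full rank
except with probability $2^{-j}+2^{-\Omega(n)}$, and more than $28\%$ of
its $k\times k$ minors are nonzero. Earlier explicit linear codes were
known to work with $n^{1/2+\alpha}$ extra columns. This gives an explicit
matrix for the coset coding approach to write-once memories.

On every binary memoryless symmetric channel, its maximum likelihood
error probability is at most the random coding union bound plus
$2^{-\Omega(n)}$. For the binary symmetric and erasure channels, at any
fixed error probability, we thus get explicit linear codes that carry
only $O(1)$ fewer bits than the best code of the same length.

Its parity check matrix is a deterministic extractor that meets the bound
of the leftover hash lemma on every binary memoryless source with side
information.
\end{abstract}

\section{Introduction}

Cohen, Godlewski and Merkx \cite{CGM86} showed how a linear code can be
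used to rewrite the write-once memory (WOM) of Rivest and Shamir
\cite{RS82}. One fixes a $k\times n$ binary matrix $A$ and agrees that a
memory holding $y$ stores the message $Ay$. If $S$ is the set of cells
that can still be changed, then every message can be written exactly when
the submatrix $A|_S$ has rank $k$. Ideally this would hold for every $S$
of size $k$, that is, $A$ would generate an MDS code. Over the binary
alphabet only trivial codes are MDS.

There are two ways to be MDS on average. Shpilka \cite{Shp13} averaged
over the {\em matrix}. For each $S$ of size somewhat larger than $k$,
most members of the Wozencraft ensemble have full rank on $S$, and this
led to capacity achieving WOM codes (see also \cite{Shp14}). Wu
\cite{Wu10} and Yaakobi et al.\ \cite{YKSVW10} averaged over the {\em
set}. They use one matrix that has full rank on many sets $S$. A random
matrix has full rank on all but a $2^{-j}$ fraction of the sets of size
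$k+j$, in expectation. As \cite{Shp13} points out, finding such a matrix
by search takes time exponential in the number of its entries. The scheme
of \cite{Shp13} that avoids lookup tables also assumes that a matrix of
this kind is given.

This is the erasure case of an older problem. Elias \cite{Eli55} proved
that random linear codes achieve the capacity of the binary symmetric and
erasure channels. At a fixed error probability they are even optimal up
to $O(1)$ message bits \cite{PPV10}. Explicit linear codes achieve
capacity as well, but to the best of our knowledge the strongest
guarantees, those for polar codes with large kernels
\cite{FHMV21,GRY22}, are $n^{1/2+\alpha}$ bits short of the optimum,
where $\alpha>0$ is any constant. In this work we close that gap.

We first fix the noise model. All logarithms are in base $2$, and $h$ is
the binary entropy function.

\begin{definition}\label{def:noise}
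A {\em noise source} is a pair $(P,Z)$, where $P_1,\ldots,P_n$ are
i.i.d.\ in $[0,1/2]$ and, given $P$, the bits $Z_1,\ldots,Z_n$ are
independent with $\Pr[Z_j=1\mid P]=P_j$. Its {\em entropy} is
$H=\E\,h(P_1)$. We write
$$\mu(z)=\Pr[Z=z\mid P]\qquad\text{and}\qquad
\rho(z)=|\{v\in\F_2^n:\ \mu(v)\geq\mu(z)\}|.$$
Both functions depend on $P$. The associated channel maps $x\in\F_2^n$ to
$(P,x+Z)$. Its {\em random coding union bound} for dimension $k$ is
$$\RCU=\E\,\min\{1,\,2^{k-n}\rho(Z)\}.$$
\end{definition}

Every binary memoryless symmetric (BMS) channel, including the binary
input Gaussian channel, is equivalent to one of these channels. A
constant $P_j$ gives the binary symmetric channel, and $P_j\in\{0,1/2\}$
gives the erasure channel. The quantity $\RCU$ is the standard finite
length bound on the error probability of a random code \cite{PPV10}.

\subsection{Our results}

Fix $0<R<1$. We show that there are a constant $c=c(R)>0$ and a
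deterministic polynomial time algorithm that, given a large enough $n$
and any $k$ with $|k-Rn|\leq cn$, outputs a generator matrix $A$ and a
parity check matrix $B$ of a binary $[n,k]$ code $C$ of distance at least
$cn$. The three theorems below hold for this one code.

\begin{theorem}\label{thm:rank}
Let $S\subseteq[n]$ be a uniformly random set of size $s$. Then
$$\Pr\big[\rank(A|_S)<\min\{s,k\}\big]\leq 2^{-|s-k|}+2^{-cn}.$$
Furthermore, the distribution of $\rank(A|_S)$ is within statistical
distance $O(n^{-1/5})$ of that of the rank of a uniformly random
$k\times s$ binary matrix. In particular, the fraction of nonsingular
$k\times k$ submatrices of $A$ tends to
$\prod_{i\geq1}(1-2^{-i})=0.2887\ldots$
\end{theorem}

\begin{theorem}\label{thm:channel}
On every BMS channel, the average error probability of $C$ under maximum
likelihood decoding is at most $\RCU+2^{-cn}$.
\end{theorem}

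The code does not depend on the channel, and $\RCU$ is evaluated at the
same $n$ and $k$. For example, take the binary symmetric channel with
crossover probability $0<p<1/2$ and a fixed error probability
$0<\epsilon<1$. The best code of length $n$ carries
$$n(1-h(p))-\sqrt{np(1-p)}\,\log\frac{1-p}{p}\cdot Q^{-1}(\epsilon)
+\frac12\log n+O(1)$$
bits, where $Q$ is the Gaussian tail function, and $\RCU$ attains this
expansion \cite[Theorem 52]{PPV10}. Hence so do our codes. They are
likewise optimal up to $O(1)$ bits on the erasure channel
\cite[Theorem 53]{PPV10}, where decoding is Gaussian elimination. Since
the additive term is exponentially small, the codes also attain the
random coding error exponent whenever that exponent is at most $c$.

\begin{theorem}\label{thm:extract}
For every noise source and every $t\geq0$, the statistical distance
between $(P,BZ)$ and $(P,W)$, where $W$ is uniform in $\F_2^{n-k}$ and
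independent of $P$, is at most
$$\Pr\big[\mu(Z)>2^{-(n-k)-t}\big]+\tfrac12\cdot2^{-t/2}+2^{-cn}.$$
\end{theorem}

Without the last term, this is the bound that the leftover hash lemma
\cite{ILL89} gives for a random matrix $B$.

In Section~\ref{sec:memory} we return to memories. The two-write coset
code defined by our matrix stores at most three bits fewer than the best
two-write WOM code of the same length.

\subsection{Why ask for a single linear code?}

Approaching capacity is easy if one does not care how fast. One finds a
good code of logarithmic length by brute force and uses many copies of
it. However, the amount of noise fluctuates from copy to copy. Each copy
needs its own safety margin, and the margins add up. A random code of
length $n$ pays only for the fluctuation of the total noise. We need an
explicit code in which the quiet parts of the word compensate for the
noisy parts with no loss at all.

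One can also allow a seed. Cheraghchi \cite{Che09} obtained small
ensembles of nearly optimal linear codes from linear extractors and
condensers. The seed must then be shared in advance, or be sent in a
header, which costs bits and destroys linearity. Seeds are also used in
the schemes for defective memory of \cite{Shp13,GS12,CGY24} and in the
rank condensers over small fields of \cite{GRSZ26,CDG26}. Those works
handle worst case patterns, which no single binary matrix can do, so
their guarantees are incomparable to ours.

Finally, our codes are explicit and efficiently encodable, but we give an
efficient decoder only for erasures.

\subsection{Organization}

Section~\ref{sec:earlier} recalls the constructions closest to ours, and
Section~\ref{sec:method} outlines our method. The construction and its
analysis are in Section~\ref{sec:construction}. We deduce
Theorems~\ref{thm:rank}, \ref{thm:channel} and \ref{thm:extract} in
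Sections~\ref{sec:rank}, \ref{sec:channel} and \ref{sec:extract}, and
apply the first of them to memories in Section~\ref{sec:memory}.

\subsection{Notation}

The weight of $v$ is $|v|$. For $v\in\F_2^b$ we put
$\|v\|=\min\{|v|,b-|v|\}$. We write $(x)_+=\max\{x,0\}$. A linear code is
{\em $t$-wise independent} if any $t$ or fewer symbols of a uniformly
random codeword are uniform and independent. For a code $O$ with $e$-bit
symbols, $O^m$ is its $m$-fold interleaving. A word of $O^m$ consists of
$m$ {\em rows}, each a word of $O$, and its symbols have $me$ bits.
Interleaving preserves both distance and independence. Given a noise
source, $Z'$ denotes a second sample, drawn independently of $Z$ with the
same $P$.

\section{The constructions of \cite{For66,Jus72,Tho87}}\label{sec:earlier}

A concatenated code \cite{For66} encodes each symbol of an outer code by
a short binary inner code. Justesen \cite{Jus72} used a different member
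of the Wozencraft ensemble at each position. Thommesen \cite{Tho87}
showed that an MDS outer code with {\em independent random} inner codes
attains the random coding exponent under maximum likelihood decoding. The
reason is that a random inner code treats all nonzero symbols alike, so
the expected weight distribution of the whole code is determined by that
of the outer code.

This argument uses fresh randomness at each position. A fixed inner code
of constant rate sends some symbols to lighter words than others, and it
is not clear how to count the outer codewords that favor these symbols.

Our code is a generalized concatenated code in the sense of Blokh and
Zyablov \cite{BZ74}. As in Shulman and Feder \cite{SF99}, we bound its
error probability by comparing its weight distribution with that of a
random code. What is new is a choice of layers for which the comparison
holds up to a factor of $1+2^{-\Omega(n)}$, on all codewords that the
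noise is likely to confuse with zero.

\section{Our method}\label{sec:method}

We replace the average over inner codes by an average over a {\em coset}.
Two independent noise vectors typically differ in more positions than the
Gilbert--Varshamov distance of a code whose rate is the capacity. At such
weights, all cosets of a suitable inner code $U\subseteq\F_2^b$, of rate
slightly below $R$, have almost the same weight distribution. So if an
outer symbol specifies only a coset of $U$, then all symbols are again
treated alike.

We choose inner codes $U\subset V$ whose rates are slightly below and
slightly above $R$. An outer code of rate about $1/2$ constrains the
symbols in $V/U$. This middle layer is what lets quiet blocks compensate
for noisy ones.

Two problems remain. First, $b$ is a constant, so the cosets agree only
up to a factor of $1\pm2^{-\Omega(b)}$ per block, and these errors
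accumulate. We therefore let the symbols in $\F_2^b/V$ range over a code
of very low rate and linear dual distance. The cosets are then
$\Omega(n)$-wise independent, and the errors cancel. (Bounded
independence is used to fool products in a similar spirit in
\cite{HLV18}.) Second, a word of $U$ placed in a single block would be a
codeword of constant weight. We therefore constrain the symbols in $U$ by
a code of very high rate. A Fourier argument shows that these additional
checks remove exactly their share of the words of each relevant weight.

It remains to deal with codewords in which many blocks have an atypical
weight. We do not show that they are as rare as in a random code. We show
that they are unlikely to be the difference of two {\em typical} noise
vectors.

\section{A code that imitates a random code}\label{sec:construction}

All our results follow from the next theorem.

\begin{theorem}\label{thm:main}
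For every $0<R<1$ there are $\gamma,c_0>0$ such that, for all large $n$
and all $k$ with $|k-Rn|\leq\gamma n/10$, one can construct in
deterministic polynomial time a binary linear $[n,k]$ code $C$ of
distance at least $c_0n$ with the following properties. Put
$\epsilon=2^{-c_0n}$. The nonzero codewords are divided into {\em
ordinary} and {\em exceptional} ones, and:
\begin{enumerate}
\item\label{it:ordinary} For every $w$, at most
$(1+\epsilon)2^{k-n}\binom nw$ ordinary codewords have weight $w$.
\item\label{it:exceptional} For every noise source with
$|H-(1-R)|\leq\gamma/2$ there is a set of {\em regular} strings,
depending on $P$, such that $\Pr[Z\text{ is not regular}]\leq\epsilon$
and
$$\Pr[Z,Z'\text{ are regular and }Z+Z'\text{ is an exceptional codeword}]
\leq\epsilon\,2^{k-n}.$$
\end{enumerate}
\end{theorem}

The inner block length $b$ will be a large constant depending on $R$, and
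$n$ is large compared to $b$. In expressions that involve $b$, such as
$2^{-\Omega(b)}$, the implied constant depends on $R$ but not on $b$. No
constant depends on the noise source. We will often use the following
estimate. If $\nu=2^{-\Omega(b)}$ and $t\geq N/b^5$, then
\begin{equation}\label{eq:tail}
\sum_{j\geq t}\binom Nj\nu^j\leq\nu^{t/2}(1+\sqrt\nu)^N=2^{-\Omega(bt)}.
\end{equation}

\subsection{Noise sources}

The bits of $Z+Z'$ are i.i.d., and each equals $1$ with probability
$\pi=\E[2P_1(1-P_1)]\leq1/2$.

\begin{lemma}\label{lem:noise}
There are $0<\delta<\delta'\leq1/2$, $1/2\leq\zeta<1$ and $\gamma_0>0$,
depending only on $R$, such that $h(\delta)>1-R$ and every noise source
with $|H-(1-R)|\leq\gamma_0$ satisfies $\pi\geq\delta'$ and
$\E[2\sqrt{P_1(1-P_1)}]\leq\zeta$.
\end{lemma}

\begin{proof}
Suppose first that $H=1-R$. By concavity, and since
$p\leq2p(1-p)\leq1/2$ for $p\in[0,1/2]$,
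$$h(\pi)\geq\E\,h(2P_1(1-P_1))\geq\E\,h(P_1)=1-R.$$
Equality in the first step forces $P_1$ to be constant, and equality in
the second forces $P_1\in\{0,1/2\}$. Together they would give
$H\in\{0,1\}$. Hence $h(\pi)>1-R$. Also $\E[2\sqrt{P_1(1-P_1)}]<1$, since
$P_1$ is not identically $1/2$. The distributions on $[0,1/2]$ form a
weakly compact set, on which all these expectations are continuous. So
both strict inequalities hold with a uniform margin for $H$ in some
neighborhood of $1-R$.
\end{proof}

Put $\Delta=h(\delta)-(1-R)$. Fix $0<\gamma\leq\gamma_0$ and
$0<\beta<1/4$ such that
$$100\gamma\leq\min\{R,\,1-R,\,\Delta,\,(\delta'-\delta)^2\},
\qquad h(2\beta)\leq\tfrac12\min\{R,1-R\}.$$
Call $d\in\F_2^b$ {\em light} if $\|d\|<\delta b$, and {\em heavy}
otherwise. We use the same terms for weights. Let
$g(d)=\pi^{|d|}(1-\pi)^{b-|d|}$. For sources as in Lemma~\ref{lem:noise},
Hoeffding's inequality gives
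\begin{equation}\label{eq:light}
\sum_{d\text{ light}}g(d)\leq2\exp(-2(\delta'-\delta)^2b)
\leq2^{-100\gamma b}.
\end{equation}

We also need a concentration bound that is uniform over all sources. Let
$Y\geq0$ be minus the logarithm of the probability, given $P_1$, of the
observed value of $Z_1$. Then $\E Y=H$ and $\E\,2^Y\leq2$. Hence the
second derivative of $\lambda\mapsto\E\,2^{\lambda(Y-H)}$ is bounded on
$[-1/2,1/2]$ by an absolute constant. So, for an absolute constant
$K\geq1$,
\begin{equation}\label{eq:mgf}
\E\,2^{\lambda(Y-H)}\leq2^{K\lambda^2}\qquad\text{for }|\lambda|\leq1/2.
\end{equation}
In particular, every noise source satisfies
\begin{equation}\label{eq:conc}
\Pr\big[\,|{-\log\mu(Z)}-Hn|\geq\gamma n/5\,\big]\leq2^{-\Omega(n)}.
\end{equation}

\subsection{The outer codes}

We use the tower of Garcia and Stichtenoth, with the algorithm of Shum et
al.

\begin{theorem}[\cite{GS96,SAKSD01}]\label{thm:AG}
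Let $\ell$ be a fixed power of $2$. For every $i\geq1$ there is a
function field over $\F_{\ell^2}$, of genus at most $\ell^i$, that has a
rational place $P_\infty$ and $\ell^i(\ell-1)$ further rational places.
Generator matrices for the evaluations of the spaces $L(sP_\infty)$ at
these places can be computed in time polynomial in $\ell^i$.
\end{theorem}

The lengths in this tower are far apart. To cover every $n$ we allow two
values of $b$.

\begin{lemma}\label{lem:outer}
For every $b_0$ there are an integer $e$ and two multiples
$b_1,b_2\geq\max\{b_0,e^2\}$ of $e$ with the following property. For
every large $n$ there is $b\in\{b_1,b_2\}$ such that, for
$N=\lceil n/b\rceil$, one can construct in polynomial time linear codes
$O_0\subset O_1\subset\cdots\subset O_N=\F_{2^e}^N$, where $O_j$ has
dimension $j$, has distance at least $N-j-N/b^5$, and is
$(j-N/b^5)$-wise independent.
\end{lemma}

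\begin{proof}
Let $e$ be large and even, and let $\ell=2^{e/2}$. Let $b_1$ and $b_2$ be
the least multiples of $e$ above $\ell^{1/1000}$ and $\ell^{1/20}$,
respectively. Choose $i$ such that
$\ell^{i+0.01}\leq\lceil n/b_1\rceil<\ell^{i+1.01}$. If
$\lceil n/b_1\rceil\leq\ell^{i+1}/2$, take $b=b_1$. Otherwise take
$b=b_2$, in which case $\ell^{i+1/2}\leq N\leq\ell^{i+1}/2$. In both
cases the $i$th field has at least $N$ evaluation places, and its genus
$\mathfrak g$ is at most $N/b^5$.

Evaluate $L(sP_\infty)$ at $N$ places. As $s$ grows, the dimension of the
resulting code grows from $0$ to $N$ in steps of at most one. Let $O_j$
be the code of dimension $j$. By the Riemann--Roch theorem, if $s<N$ then
$j\geq s+1-\mathfrak g$, so the distance is at least
$N-s\geq N-j-\mathfrak g$. If $s\geq N$ then $j\geq N-\mathfrak g$ and
the distance claim is trivial. If $s\geq2\mathfrak g-1$ then
$j\leq s+1-\mathfrak g$, and any $s+1-2\mathfrak g\geq j-\mathfrak g$
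symbols are independent. Otherwise $j\leq\mathfrak g$ and the
independence claim is trivial.
\end{proof}

We identify $\F_{2^e}$ with $\F_2^e$. From now on only $\F_2$-linearity
is used.

\subsection{The inner codes}

Choose multiples $q$ and $\kappa$ of $e$ such that
$$40\gamma b\leq q\leq41\gamma b,\qquad|\kappa-(Rb-q/2)|\leq e.$$
Recall that $e\leq\sqrt b$. Thus $\kappa$ and $\kappa+q$ are both within
$21\gamma b$ of $Rb$.

The next lemma is the potential function argument of \cite{GHSZ02}, in
the high probability form of \cite{LW21}.

\begin{lemma}\label{lem:potential}
Let $f:\F_2^b\to[0,1]$ have mean $\alpha$, let $s\leq b$, and let
$v_1,\ldots,v_s\in\F_2^b$ be uniform and independent. With probability at
least $1-2b^{-4}$, every $x$ satisfies
$$\sum_{a\in\F_2^s}f\Big(x+\sum_ia_iv_i\Big)\leq b^7(1+2^s\alpha).$$
\end{lemma}

\begin{proof}
If $\alpha>b^{-5}$ the claim is trivial. Otherwise let $j^*$ be the
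largest $j\leq s$ with $2^j\alpha\leq b^{-5}$. Let $F_j(x)$ be the sum
that uses only $v_1,\ldots,v_j$, and put $T_j=\E_x[2^{F_j(x)}-1]$. Then
$T_0\leq\alpha$ and
$$T_{j+1}=2T_j+\E_x\big[(2^{F_j(x)}-1)(2^{F_j(x+v_{j+1})}-1)\big].$$
The last term is nonnegative, and its mean over $v_{j+1}$ is $T_j^2$. So
it exceeds $T_j/b$ with probability at most $bT_j$. Until this happens we
have $T_j\leq(2+1/b)^j\alpha\leq2\cdot2^j\alpha$. Hence $T_{j^*}\leq1$,
except with probability $\sum_{j<j^*}2b\,2^j\alpha\leq2b^{-4}$. In that
case $F_{j^*}\leq b+1$ everywhere, and so
$$F_s\leq(b+1)2^{s-j^*}\leq(b+1)\max\{1,\,2b^52^s\alpha\}
\leq b^7(1+2^s\alpha).\qedhere$$
\end{proof}

\begin{lemma}\label{lem:inner}
Let $\eta=2^{-\Delta b/5}$. For large $b$ there are subspaces
$U\subset V\subset\F_2^b$, of dimensions $\kappa$ and $\kappa+q$, such
that:
\begin{enumerate}
\item[(a)] For every heavy $w$, every coset of $U$ contains
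$(1\pm\eta)2^{\kappa-b}\binom bw$ words of weight $w$.
\item[(b)] For $D\in\{V,U^\perp\}$ and every $w$, every coset of $D$
contains at most $b^7\big(1+2^{\dim D-b}\binom bw\big)$ words of weight
$w$.
\item[(c)] Every nonzero word $v$ of $V$ or of $U^\perp$ has
$\|v\|>2\beta b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ be spanned by $\kappa+q$ random vectors and $U$ by the first
$\kappa$ of them. The vectors are linearly independent except with
probability $2^{-\Omega(b)}$. Up to the same error, $U^\perp$ is
distributed as the span of $b-\kappa$ random vectors. Hence (b) holds
with probability $1-o(1)$, by Lemma~\ref{lem:potential} applied to the
indicator function of each weight. So does (c), by a union bound and the
choice of $\beta$.

For (a), fix a heavy $w$ and let $s=\lfloor\Delta b/4\rfloor$. Let
$m(1+\xi(x))$ be the number of combinations $v$ of the first $\kappa-s$
vectors for which $|x+v|=w$, where
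$$m=2^{\kappa-s-b}\binom bw\geq\frac{2^{\Delta b/2}}{b+1}.$$
When $x$ is also random, the points $x+v$ are uniform and pairwise
independent, so $\E|\xi|\leq m^{-1/2}$. By Markov's inequality and
Lemma~\ref{lem:potential}, with probability $1-3b^{-4}$ we have
$\E_x|\xi(x)|\leq b^4m^{-1/2}$ and $|\xi|\leq3b^7$ everywhere. Now apply
Lemma~\ref{lem:potential} to $|\xi|/(3b^7)$ and the remaining $s$
generators of $U$. With probability $1-2b^{-4}$, the average of $|\xi|$
over every translate of their span is at most
$3b^{14}2^{-s}+b^{11}m^{-1/2}\leq\eta$. This is (a) for the weight $w$. A
union bound over $w$ completes the proof.
\end{proof}

Since $b$ is a constant, $U$ and $V$ can be found in constant time. For a
weight $w$, let $K_w(z)$ be the average of $(-1)^{z\cdot d}$ over the
words $d\in\F_2^b$ of weight $w$.

\begin{lemma}\label{lem:bias}
Let $w$ be heavy, and let $\Gamma$ be a coset of $U^\perp$ that contains
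neither the zero vector nor the all ones vector. Then
$\sum_{z\in\Gamma}K_w(z)^2\leq(1-\delta/2)^2$.
\end{lemma}

\begin{proof}
Given $z$, form $\|z\|$ disjoint pairs of coordinates, each with one
coordinate inside the support of $z$ and one outside. Say that $d$ splits
a pair if its two bits there differ. Swapping the bits of the first split
pair preserves $|d|$ and flips $z\cdot d$. So $|K_w(z)|$ is at most the
probability that a random $d$ of weight $w$ splits no pair. A given pair
is split with probability at least $2\delta(1-\delta)\geq\delta$. The
same holds for i.i.d.\ bits of mean $w/b$, and these have weight exactly
$w$ with probability at least $1/(b+1)$. Thus, for $\|z\|\geq1$,
$$|K_w(z)|\leq\min\{1-\delta,\ (b+1)(1-\delta)^{\|z\|}\}.$$
By Lemma~\ref{lem:inner}(c), at most one $z\in\Gamma$ has
$\|z\|\leq\beta b$, and it contributes at most $(1-\delta)^2$. The value
$K_w(z)$ depends only on $|z|$, and $\sum_zK_w(z)^2=2^b/\binom bw$ by
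Parseval's identity. So, by Lemma~\ref{lem:inner}(b), the other words of
$\Gamma$ contribute at most
$$b^7\left((b+1)^3(1-\delta)^{2\beta b}
+2^{b-\kappa}\Big/\binom bw\right)=2^{-\Omega(b)}.\qedhere$$
\end{proof}

\subsection{The construction}

Let $n'=bN$, $r=n'-n<b$ and $k'=k+r$. Note that $k'-n'=k-n$.

\paragraph{Step I: the inner maps.}
For each $i\in[N]$ choose an invertible linear map
$$G_i:\F_2^\kappa\times\F_2^q\times\F_2^{b-\kappa-q}\to\F_2^b$$
that sends the first factor onto $U$ and the first two factors onto $V$.
The first factor consists of $\kappa/e\geq2$ rows of $e$ bits. We map its
unit vectors to a basis of $U$ that has at most one vector of odd weight.
That vector is assigned to a coordinate of the first row when $i$ is odd,
and of the second row when $i$ is even. Let $p_i\in\F_2^\kappa$ be such
that $p_i\cdot x$ is the parity of the weight of $G_i(x,0,0)$. Then $p_i$
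is supported on that one row.

\paragraph{Step II: the three layers.}
The bottom and top layers are
$$\X=(O_{N-\lfloor N/b^4\rfloor})^{\kappa/e},\qquad
\T=(O_{\lfloor N/b^2\rfloor})^{(b-\kappa-q)/e}.$$
The middle layer is any $\F_2$-linear code $\M$ with
$$(O_{\lfloor0.47N\rfloor})^{q/e}\subseteq\M\subseteq
(O_{\lceil0.53N\rceil})^{q/e},\qquad\dim\X+\dim\M+\dim\T=k',$$
where dimensions are over $\F_2$. Such a code exists because the required
value of $(\dim\M)/N$ is within $\gamma b/10+e+1\leq0.03q$ of $q/2$.
Lemma~\ref{lem:outer} gives the following properties.
\begin{itemize}
\item $\X$ has distance at least $N/(2b^4)$, and
$|\X^\perp|\leq2^{N/b^3}$. A nonzero row of a word of $\X^\perp$ has at
most $2N/b^4$ zero symbols.
\item $\M$ is $\lceil0.45N\rceil$-wise independent and has distance
greater than $N/4$.
\item $\T$ is $N/(2b^2)$-wise independent, has distance at least $N/2$,
and $|\T|\leq2^{N/b}$.
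\end{itemize}

\paragraph{Step III: the code.}
We write $u_i$ for the pair formed by the middle and top symbols at
position $i$, and define
$$C'=\big\{\big(G_1(x_1,u_1),\ldots,G_N(x_N,u_N)\big):\
x\in\X,\ u\in\M\times\T\big\}.$$
Thus $u_i$ determines the coset of $U$ that contains the $i$th block, and
the top symbol alone determines the coset of $V$. The code $C'$ has
dimension $k'$, and each nonzero codeword has at least $N/(2b^4)$ nonzero
blocks. Let $C$ be $C'$ shortened on its last $r$ coordinates. The last
block of a random word of $C'$ is uniform, so $C$ is an $[n,k]$ code. We
identify words of length $n$ with their paddings by $r$ zeros.

A codeword is {\em ordinary} if at most $N/b^3$ of its blocks are light.
All other nonzero codewords are {\em exceptional}. An exceptional
codeword is {\em mostly light} if more than $3N/4$ of its blocks are
light, and {\em intermediate} otherwise.

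\subsection{Analysis}

The construction clearly runs in polynomial time. We now prove the two
items of Theorem~\ref{thm:main}.

\paragraph{Ordinary codewords.}

\begin{lemma}\label{lem:count}
Let $L\subseteq[N]$ have size at most $N/b^3+1$. Prescribe a value for
each block in $L$ and a heavy weight $w_i$ for each block $i\notin L$.
Let $\Lambda\subseteq\F_2^{n'}$ be the set of words that meet these
prescriptions. Then
$|C'\cap\Lambda|=(1\pm2^{-\Omega(N/b^2)})\,2^{k-n}|\Lambda|$.
\end{lemma}

\begin{proof}
Let $f_i$ be the indicator function of the values allowed in block $i$,
scaled to have mean $1$ on $\F_2^b$. We must show that
$\E_{v\in C'}\prod_if_i(v_i)=1\pm2^{-\Omega(N/b^2)}$. Define
$$\hat f_i(y_i,u_i)=\E_{x_i\in\F_2^\kappa}
\big[f_i(G_i(x_i,u_i))(-1)^{x_i\cdot y_i}\big].$$
Fourier expansion in the bottom layer gives
\begin{equation}\label{eq:poisson}
\E_{v\in C'}\prod_if_i(v_i)
=\sum_{y\in\X^\perp}\E_{u\in\M\times\T}\prod_i\hat f_i(y_i,u_i).
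\end{equation}
For every $i$ we have $|\hat f_i(y_i,u_i)|\leq\hat f_i(0,u_i)$, and
$\hat f_i(0,\cdot)$ has mean $1$. For $i\notin L$,
Lemma~\ref{lem:inner}(a) gives $\hat f_i(0,u_i)=1+\xi_i(u_i)$, where
$\xi_i$ has mean zero and $|\xi_i|\leq\eta$. Put
$t=\lceil N/(4b^2)\rceil$. Since $|L|+t\leq N/(2b^2)$, the symbols of $u$
in $L$, together with any $t$ others, are uniform and independent.

The term $y=0$ of \eqref{eq:poisson} equals
$$\sum_{J\subseteq[N]\setminus L}\E_u\Big[\prod_{i\in L}\hat f_i(0,u_i)
\prod_{i\in J}\xi_i(u_i)\Big].$$
The summand is $1$ for $J=\emptyset$ and $0$ for $1\leq|J|\leq t$. For
larger $J$ it is at most $\eta^{|J|}$ in absolute value. By
\eqref{eq:tail}, the sum is $1\pm2^{-\Omega(N/b)}$.

Now let $y\neq0$, and pick a nonzero row of $y$. It has at most $2N/b^4$
zero symbols, while $p_i$ vanishes on this row for at least
$\lfloor N/2\rfloor$ values of $i$. So there is a set
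$J\subseteq[N]\setminus L$ of size $t$ on which $y_i\notin\{0,p_i\}$. For
$i\in J$ let
$$\Gamma_i=\{z:\ z\cdot G_i(x_i,0)=y_i\cdot x_i\text{ for all }x_i\}.$$
This is a coset of $U^\perp$ that contains neither the zero vector nor
the all ones vector. Since $f_i(d)=\sum_zK_{w_i}(z)(-1)^{z\cdot d}$, we
have
$$\hat f_i(y_i,u_i)=\sum_{z\in\Gamma_i}K_{w_i}(z)(-1)^{z\cdot G_i(0,u_i)}.$$
Distinct $z\in\Gamma_i$ give distinct characters of $u_i$. By Parseval's
identity, Lemma~\ref{lem:bias} and the Cauchy--Schwarz inequality,
$\E_{u_i}|\hat f_i(y_i,u_i)|\leq1-\delta/2$. Bound each factor outside
$L\cup J$ by $1+\eta$, and use independence on $L\cup J$. The terms
$y\neq0$ then contribute, in total, at most
$$2^{N/b^3}(1+\eta)^N(1-\delta/2)^{N/(4b^2)}=2^{-\Omega(N/b^2)}.
\qedhere$$
\end{proof}

Partition the padded words of weight $w$ that have at most $N/b^3$ light
blocks according to the positions and values of the light blocks, the
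value of the last block, and the weights of the other blocks. Summing
Lemma~\ref{lem:count} over the parts proves Item~\ref{it:ordinary}.

\paragraph{Typical noise.}
Fix a noise source with $|H-(1-R)|\leq\gamma/2$. Write
$\mu(z)=\prod_i\mu_i(z_i)$, where $z_i$ now denotes the $i$th block of
$z$. For $i<N$ define the {\em excess} of block $i$ to be
$$\sigma_i(z)=\big(\,|{-\log\mu_i(z_i)}-(1-R)b|-\gamma b\,\big)_+.$$
Call $z$ {\em typical} if $\sum_{i<N}\sigma_i(z)\leq N/b^5$. With
$\lambda=\gamma/(4K)$, inequality \eqref{eq:mgf} gives
$$\E\,2^{\lambda\sigma_i(Z)}\leq1+2\cdot2^{b(K\lambda^2-\lambda\gamma/2)}
=1+2^{-\Omega(b)}.$$
The blocks are independent, so by Markov's inequality $Z$ is typical
except with probability $2^{-\Omega(N/b^5)}$.

For $d\in\F_2^b$ put
$$\Phi(d)=\min\{g(d),\,2^{-(1-R-\gamma)b}\},\qquad
\Psi(d)=\min\{\zeta^{|d|},\,2^{(1-R+\gamma)b}g(d)\}.$$
Both depend only on $|d|$, and both are at least $\delta^b$.

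\begin{lemma}\label{lem:pairs}
Let $\theta=\delta^{-b}2^{N/b^5}$. For every $v\in\F_2^n$,
\begin{align}
\Pr[Z'\text{ is typical and }Z+Z'=v]
&\leq\theta\prod_{i=1}^N\Phi(v_i),\label{eq:phi}\\
\Pr[Z,Z+v\text{ are typical and }\mu(Z+v)\geq\mu(Z)]
&\leq\theta\prod_{i=1}^N\Psi(v_i).\label{eq:psi}
\end{align}
\end{lemma}

\begin{proof}
A typical $z'$ satisfies
$\mu(z')\leq2^{N/b^5}\prod_{i<N}\min\{\mu_i(z'_i),2^{-(1-R-\gamma)b}\}$.
Substitute $z'=Z+v$ and take expectations. The blocks are independent and
$\E\,\mu_i(Z_i+v_i)=g(v_i)$, so the first probability is at most
$2^{N/b^5}\prod_{i<N}\Phi(v_i)$.

The second probability is at most $\E_P\sum_z\sqrt{\mu(z)\mu(z+v)}$,
where the sum is over those $z$ for which $z$ and $z+v$ are typical. For
such $z$ put $m_i=\mu_i(z_i)\mu_i(z_i+v_i)$. For $i<N$,
$$\sqrt{m_i}\leq2^{(\sigma_i(z)+\sigma_i(z+v))/2}
\min\{\sqrt{m_i},\,2^{(1-R+\gamma)b}m_i\}.$$
The first factors multiply to at most $2^{N/b^5}$. Pull them out and
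extend the sum to all $z$. For $i<N$ we have
$\E_P\sum_{z_i}\sqrt{m_i}\leq\zeta^{|v_i|}$ and
$\E_P\sum_{z_i}m_i=g(v_i)$, while $\sum_{z_N}\sqrt{m_N}\leq1$. This gives
the bound $2^{N/b^5}\prod_{i<N}\Psi(v_i)$.

In both cases the factor $\delta^{-b}$ pays for including block $N$ in
the product.
\end{proof}

\paragraph{Intermediate codewords.}

\begin{lemma}\label{lem:intermediate}
$\displaystyle\sum_{v\text{ intermediate}}\prod_i\Phi(v_i)
\leq2^{k-n}\cdot2^{-\Omega(N/b^2)}$.
\end{lemma}

\begin{proof}
We first sum inside one block. By Lemma~\ref{lem:inner}(a), the sum of
$2^{b-\kappa}\Phi(d)$ over the heavy words of a coset of $U$ is at most
$1+\eta$. Let $\phi_i(u_i)$ be the sum of $2^{b-\kappa}\Phi(d)$ over the
light words of the coset of $U$ determined by $u_i$. Fixing the top
symbol and summing over the middle symbol amounts to summing over a coset
of $V$. By Lemma~\ref{lem:inner}(b) and \eqref{eq:light}, the result is
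at most
$$2^{b-\kappa}\,b^7\Big((b+1)2^{-(1-R-\gamma)b}
+2^{\kappa+q-b}\,2^{-100\gamma b}\Big)
\leq2^{q/2+2\gamma b}\leq2^{0.55q}.$$
So, for each value of the top symbol, $\phi_i$ is at most $2^{0.55q}$,
and its mean over the middle symbol is at most $2^{-0.45q}$.

Fix the set $L$ of light blocks, where $N/b^3<|L|\leq3N/4$. We enlarge
the sum by letting $x$ range over all of $(\F_2^\kappa)^N$ instead of
$\X$. Since $|\M\times\T|\cdot2^{(\kappa-b)N}=2^{k-n}|\X^\perp|$, the
contribution of $L$ is at most
$$2^{k-n}\,2^{N/b^3}(1+\eta)^N\cdot
\E_{u\in\M\times\T}\prod_{i\in L}\phi_i(u_i).$$
Choose $L'\subseteq L$ of size
$\min\{|L|,\lceil0.45N\rceil\}\geq0.6|L|$, and fix the top word. The
middle symbols in $L'$ are uniform and independent. Using the bound on
the mean in $L'$ and the bound on the maximum in $L\setminus L'$, the
expectation is at most
$$2^{(-0.45\cdot0.6+0.55\cdot0.4)q|L|}=2^{-q|L|/20}.$$
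By \eqref{eq:tail}, the sum of this over all $L$ of size greater than
$N/b^3$ is $2^{-\Omega(N/b^2)}$, which absorbs the factor
$2^{N/b^3}(1+\eta)^N$.
\end{proof}

\paragraph{Mostly light codewords.}

\begin{lemma}\label{lem:mostly}
$\displaystyle\sum_{v\text{ mostly light}}\prod_i\Psi(v_i)
\leq2^{-\Omega(N/b^3)}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:inner}(a), the sum of $\Psi$ over the heavy words of a
coset of $U$ is at most
$$(1+\eta)2^{\kappa-b}\,2^{(1-R+\gamma)b}\leq2^{-q/2+2\gamma b}.$$
By Lemma~\ref{lem:inner}(b) and \eqref{eq:light}, its sum over the light
words of weight greater than $\beta b$ in a coset of $V$ is at most
$$b^7\Big((b+1)\zeta^{\beta b}
+2^{\kappa+q-b}\,2^{(1-R+\gamma)b}\,2^{-100\gamma b}\Big).$$
Let $\nu=2^{-\Omega(b)}$ bound both quantities. By
Lemma~\ref{lem:inner}(c), a coset of $V$ contains at most one word of
weight at most $\beta b$. In $V$ itself this is the zero word, for which
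$\Psi=1$. In any other coset it has $\Psi\leq\zeta$.

Fix the top word $a\in\T$ and the set $L$ of light blocks. Since
$|L|>3N/4$ and $\M$ has distance greater than $N/4$, the values of the
light blocks determine the entire middle word. Once these values are
fixed, each heavy block ranges over a single coset of $U$, and so it
contributes a factor of at most $\nu$. We now sum over the values of the
light blocks and over $L$.

If $a\neq0$, then at least $N/2$ blocks lie outside $V$. All such $a$
together contribute at most
$$2^{N/b}(\zeta+2\nu)^{N/2}(1+2\nu)^N\leq2^{-N/b}.$$
If $a=0$, then a zero block contributes a factor of $1$, and a nonzero
block, light or heavy, contributes a total of at most $2\nu$. There are
at least $N/(2b^4)$ nonzero blocks. By \eqref{eq:tail} this case
contributes $2^{-\Omega(N/b^3)}$.
\end{proof}

\paragraph{Regular strings.}
Call $z$ {\em regular} if it is typical and there is no mostly light
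codeword $v$ for which $z+v$ is typical and $\mu(z+v)\geq\mu(z)$. By
\eqref{eq:psi} and Lemma~\ref{lem:mostly}, $Z$ is regular except with
probability $2^{-\Omega(N/b^5)}$. Two regular strings cannot differ by a
mostly light codeword, because one of the two is at least as likely as
the other. By \eqref{eq:phi} and Lemma~\ref{lem:intermediate}, the
probability that $Z$ and $Z'$ are regular and differ by an intermediate
codeword is at most $2^{k-n}2^{-\Omega(N/b^2)}$.

This proves Item~\ref{it:exceptional}. Since $b$ takes one of two values
that depend only on $R$, Theorem~\ref{thm:main} follows for a small
enough $c_0$. \qed

\medskip

We will use Item~\ref{it:ordinary} in the following form. If $F(v)\geq0$
depends only on $|v|$, then
\begin{equation}\label{eq:compare}
\sum_{v\text{ ordinary}}F(v)\leq(1+\epsilon)2^{k-n}\sum_{v\in\F_2^n}F(v).
\end{equation}
In the next three sections $C$ is the code of Theorem~\ref{thm:main}, and
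$c$ is small enough in terms of $R$.

\section{MDS on average}\label{sec:rank}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Let $E=[n]\setminus S$, and let $D$ be the space of codewords supported
on $E$. Then $\rank(A|_S)=k-\dim D$. Put $c_1=\min\{c_0/2,\gamma/4\}$. It
suffices to prove the first claim for $|s-k|\leq c_1n$, because supersets
of spanning sets are spanning and subsets of independent sets are
independent.

Consider the noise source in which $P_j=1/2$ with probability $1-s/n$ and
$P_j=0$ otherwise. Its entropy is within $\gamma/2$ of $1-R$. With
probability at least $1/(n+1)$ the set $\{j:P_j=1/2\}$ has size $n-s$. On
this event it is distributed as $E$, and given $E$ the strings $Z,Z'$ are
uniform in $\F_2^E$. Suppose that at least $3/4$ of the strings in
$\F_2^E$ are regular and that $D$ contains an exceptional word $v$. Then,
given $E$, the strings $Z,Z'$ are regular and differ by $v$ with
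probability at least $2^{-|E|-1}$. Thus Item~\ref{it:exceptional} and
Markov's inequality give
$$\tau:=\Pr[D\text{ contains an exceptional word}]
\leq(n+1)(4\epsilon+2^{k-s+1}\epsilon)=2^{-\Omega(n)}.$$
Let $Y$ be the number of ordinary words in $D$. Applying
\eqref{eq:compare} to $F(v)=\Pr[v\in\F_2^E]$ gives
$\E Y\leq(1+\epsilon)2^{k-s}$.

If $s\geq k$, then $\Pr[D\neq\{0\}]\leq\E Y+\tau$, as required. If
$s=k-j$ with $j>0$, then $\dim D\geq j$ always, and $Y=2^{\dim D}-1$
except with probability $\tau$. Hence
$$(1+\epsilon)2^j\geq\E Y\geq(2^j-1)(1-\tau)
+2^j\big(\Pr[\dim D>j]-\tau\big).$$
So $\Pr[\dim D>j]\leq2^{-j}+\epsilon+2\tau$. This proves the first claim.

For the second claim let $j=\lfloor\frac15\log n\rfloor$. If
$|s-k|\geq j$, then both ranks equal $\min\{s,k\}$ except with
probability $O(2^{-j})$. Otherwise, choose $S$ by first choosing $k-j$
coordinates and then $j'=s-k+j<2j$ more. Let $E$ and $D$ refer to the
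first stage. Except with probability $O(2^{-j})$, the space $D$ has
dimension $j$ and contains no exceptional word. By \eqref{eq:compare} and
Hoeffding's inequality, the expected number of ordinary words in $D$
whose weight is not within $n^{2/3}$ of $|E|/2$ is at most
$2^{j+2}\exp(-2n^{1/3})$. Assume that there are none.

A uniformly random coordinate of $E$ then defines a linear functional on
$D$ that has bias $O(n^{-1/3})$ on every nonzero word. By Parseval's
identity, this functional is $O(2^{j/2}n^{-1/3})$-close to uniform.
Sampling $j'$ coordinates with or without replacement differs by
$O(j^2/n)$ in statistical distance. Hence, up to a total error of
$$O\big(2^{-j}+j2^{j/2}n^{-1/3}+j^2/n\big)=O(n^{-1/5}),$$
the rank of $A|_S$ is distributed as $k-j$ plus the rank of a uniformly
random $j\times j'$ matrix. The same is true of a uniformly random
$k\times s$ matrix, whose first $k-j$ columns are independent except with
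probability $2^{-j}$.
\end{proof}

\section{Symmetric channels}\label{sec:channel}

\begin{proof}[Proof of Theorem~\ref{thm:channel}]
Let $\mathcal G$ be the event $\rho(Z)\leq2^{n-k}$. For each $P$, at most
$2^{n-k}$ strings $z$ have $\rho(z)\leq2^{n-k}$. So, for every $a>0$,
\begin{equation}\label{eq:small}
\Pr\big[\mathcal G\text{ and }\mu(Z)<a\,2^{k-n}\big]\leq a.
\end{equation}

Assume first that $|H-(1-R)|\leq\gamma/2$. The receiver knows $P$ and the
coset $Z+C$. Consider the decoder that takes the most likely regular
string in this coset as its guess for $Z$. Maximum likelihood decoding
does at least as well. Call a nonzero codeword $v$ a {\em rival} if $Z+v$
is regular and $\mu(Z+v)\geq\mu(Z)$. Our decoder succeeds when $Z$ is
regular and there is no rival.

Suppose that $Z$ is regular, that $\mu(Z)\geq\sqrt\epsilon\,2^{k-n}$, and
that $v$ is an exceptional rival. Then, given $(P,Z)$, we have $Z'=Z+v$
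with probability at least $\sqrt\epsilon\,2^{k-n}$. By
Item~\ref{it:exceptional}, this situation has probability at most
$\sqrt\epsilon$.

For ordinary rivals let
$F(v)=\Pr[\mathcal G\text{ and }\mu(Z+v)\geq\mu(Z)]$. The source is
invariant under permutations of the coordinates, so $F(v)$ depends only
on $|v|$. Also $\sum_vF(v)=\E[\one_{\mathcal G}\,\rho(Z)]$. Combining
\eqref{eq:compare}, \eqref{eq:small} and the previous paragraph, the
error probability is at most
$$\Pr[\neg\mathcal G]+(1+\epsilon)2^{k-n}\E[\one_{\mathcal G}\,\rho(Z)]
+\epsilon+2\sqrt\epsilon\ \leq\ \RCU+2\epsilon+2\sqrt\epsilon.$$

If $H>1-R+\gamma/2$, then $Hn\geq n-k+2\gamma n/5$. By \eqref{eq:conc},
and by \eqref{eq:small} with $a=2^{-\gamma n/5}$, we get
$\Pr[\mathcal G]\leq2^{-\Omega(n)}$. Thus $\RCU\geq1-2^{-\Omega(n)}$, and
there is nothing to prove.

If $H<1-R-\gamma/2$, let the receiver erase each coordinate
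independently, with the probability that raises the entropy to
$1-R-\gamma/2$. The first case applies to the resulting channel. For that
channel, \eqref{eq:conc} gives
$\rho(Z)\leq1/\mu(Z)\leq2^{n-k-\gamma n/5}$ except with probability
$2^{-\Omega(n)}$. So the error probability is $2^{-\Omega(n)}$.
\end{proof}

\section{Connection to extractors}\label{sec:extract}

Any sequence of i.i.d.\ pairs, each consisting of a bit and some side
information, is a noise source up to a shift determined by the side
information. Since $B$ is linear, Theorem~\ref{thm:extract} applies to
all such sources. They include biased coins, and bit-fixing sources in
which each position is fixed independently at random.

\begin{proof}[Proof of Theorem~\ref{thm:extract}]
Let $m=n-k$, and assume first that $|H-(1-R)|\leq\gamma/2$. Let $\mu'$ be
the restriction of $\mu$ to the strings with $\mu(z)\leq2^{-m-t}$, and
let $\mu''$ be the restriction of $\mu'$ to regular strings. Denote their
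total masses, which depend on $P$, by $a'$ and $a''$. Put
$$\chi=2^m\sum_{v\in C}\sum_z\mu''(z)\mu''(z+v).$$
The term $v=0$ is at most $2^{-t}$. By Item~\ref{it:exceptional}, the
exceptional words contribute at most $\epsilon$ to $\E\chi$. By
\eqref{eq:compare} with $F(v)=\E_P\sum_z\mu'(z)\mu'(z+v)$, the ordinary
words contribute at most $(1+\epsilon)\E[(a')^2]$. Since
$\E[a'-a'']\leq\epsilon$, we get
$$\E\big[\chi-(a'')^2\big]\leq2^{-t}+4\epsilon.$$
By the Cauchy--Schwarz inequality, the image of $\mu''$ under $B$ is
within $\ell_1$ distance $\sqrt{\chi-(a'')^2}$ of $a''$ times the uniform
distribution. The statistical distance in the theorem is therefore at
most
$$\E[1-a'']+\tfrac12\sqrt{2^{-t}+4\epsilon}\ \leq\
\Pr[\mu(Z)>2^{-m-t}]+\tfrac12\cdot2^{-t/2}+\epsilon+\sqrt\epsilon.$$

If $H<1-R-\gamma/2$, then the first term of the claimed bound is
$1-2^{-\Omega(n)}$ by \eqref{eq:conc}. If $H>1-R+\gamma/2$, reveal each
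$Z_j$ independently, with the probability that lowers the entropy to
$1-R+\gamma/2$. This can only increase the distance from uniform, and up
to a known shift the result is again a noise source. The first case with
$t=\gamma n/5$, together with \eqref{eq:conc}, bounds the distance by
$2^{-\Omega(n)}$.
\end{proof}

\section{Write-once and defective memories}\label{sec:memory}

As in \cite{Shp13}, a two-write WOM code has message sets $\Omega_1$ and
$\Omega_2$, its cells may change only from $0$ to $1$, and the decoder
knows which round it is reading. The coset code of \cite{Wu10,YKSVW10}
defined by a $k\times n$ matrix $A$ works as follows. The first round
writes a word whose set of zeros $S$ satisfies $\rank(A|_S)=k$. The
second round stores $x\in\F_2^k$ by solving $Ay=x$ with $y$ equal to $1$
outside $S$.

\begin{corollary}
For every large $n$ one can construct in deterministic polynomial time a
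matrix whose coset code has $\log|\Omega_1|+\log|\Omega_2|$ within $3$ of
the maximum over all two-write WOM codes of length $n$.
\end{corollary}

\begin{proof}
Let $k=\lfloor2(n+1)/3\rfloor$, which maximizes $2^k\binom nk$. In any
two-write code, each word of the first round must have at least
$j=\lceil\log|\Omega_2|\rceil$ zeros. Hence
$$|\Omega_1||\Omega_2|\leq\sum_{i\geq j}2^{j-i}\cdot2^i\binom ni
\leq2\cdot2^k\binom nk.$$
By Theorem~\ref{thm:rank} with $R=2/3$, our coset code has
$|\Omega_1||\Omega_2|\geq\frac14\cdot2^k\binom nk$.
\end{proof}

The second round and the test for membership in the first round codebook
both take polynomial time. We do not give an efficient enumeration of
that codebook.

The same encoder handles a memory in which $pn$ cells are stuck, for a
constant $0<p<1$. Suppose that the stuck positions are uniformly random,
while their values are arbitrary. By Theorem~\ref{thm:rank}, for
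$0\leq j\leq cn$ we can store any message of $(1-p)n-j$ bits, except with
probability $2^{-j}+2^{-cn}$ over the positions. The scheme is
deterministic and needs no clean cells.

\subsection{Discussion}

Our guarantees concern random patterns. They do not address the question
of \cite{Shp13} about linear extractors with a logarithmic seed for worst
case bit-fixing sources. The constant $c$ is very small, so the
construction is of asymptotic interest only. The additive term $2^{-cn}$
is tied to the distance of the code, which is linear but is not shown to
be anywhere near the Gilbert--Varshamov bound. It would be interesting to
reduce this term, and to match Theorem~\ref{thm:channel} on the binary
symmetric channel with a polynomial time decoder.

\end{document}
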